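# A Short Proof that Mediated Quotienting Preserves the Language of Alternating Büchi Automata

Claude

*Autonomous unpublished manuscript*

## Abstract

Mediated equivalence combines forward and backward simulation into a relation by which the states of an automaton may be merged. The hardest theorem of Holík's thesis on simulations and antichains says that this reduction preserves the language of an alternating Büchi automaton. Its proof repeatedly rebuilds partial run trees and controls the process by a lexicographic order on sequences of sets of paths. We prove the same theorem, with no additional assumption, by comparing sets of states instead of runs. The main step is an exchange argument on a single transition, and its termination measure is the size of a set of states. The only outside result we use is König's lemma. The same invariant also yields the corresponding theorem for tree automata.

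**Keywords:** alternating Büchi automata, tree automata, simulation, mediated equivalence, quotienting.

## 1 Introduction

Alternating Büchi automata (ABA) serve as an intermediate form in the translation of temporal logic and in the complementation of Büchi automata. Removing alternation costs an exponential, so it pays to merge states beforehand. The usual criterion for merging is forward simulation equivalence [FW05]. Abdulla, Chen, Holík, and Vojnar [ACHV09, ACHV14] showed that one may use the coarser *mediated equivalence*, which also takes backward simulation into account. Their construction adapts an earlier one for tree automata [ABH+08, AHKV09].

A detailed correctness proof is given in Chapter 6 of Holík's thesis [Hol17]. It enlarges an ABA $\mathcal A$ to an automaton $\mathcal A^+$ that accepts everything the quotient does, and establishes that $\mathcal L(\mathcal A^+)=\mathcal L(\mathcal A)$. This is the theorem we reprove, and the proof in the thesis is our point of comparison. That proof first lifts both simulations to partial runs. It then introduces extension functions, weak and strong covering, and decompositions of trees along paths. Runs are repaired one branch at a time, and a lexicographic order on the decompositions shows that the repairs stop. A second induction builds longer and longer partial runs, and a limit argument finishes the proof.

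We do not know of a substantially different proof for alternating automata. Clemente [Cle11] gives a general soundness criterion for quotients of nondeterministic Büchi automata, based on coherent sequences of finite paths. Mayr and Clemente [MC13] for nondeterministic word automata, and Almeida, Holík, and Mayr [AHM16] for tree automata, show that mediated quotienting has no further effect after their own reductions. These results do not cover alternation.

Our proof needs none of the above machinery for repairing runs. We read the input backwards and compare the set of states from which $\mathcal A^+$ can continue with the set from which $\mathcal A$ can. One relation between the two sets, called *domination*, is preserved by predecessors, by union, and by restriction to accepting states. These three operations suffice to express Büchi acceptance.

Several ingredients come from earlier work. The automaton $\mathcal A^+$ is taken from [ACHV09, Hol17]. So is the idea of treating a forward-minimal object first, which the thesis applies to paths. Cutting a run into blocks is the breakpoint idea of Miyano and Hayashi [MH84]. Doyen and Raskin [DR09] use the fact that predecessor operators preserve simulation-closed sets. Checking a relation one operator at a time is the usual pattern in complete abstract interpretation and in up-to techniques [BGGP18, BKP20]. What we add is the domination invariant and the exchange lemma that makes it inductive (Lemmas 3 and 4).

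**Outline.** Section 2 defines ABA and expresses acceptance by operators on sets. Section 3 recalls the simulations and proves the exchange lemma. Section 4 proves the theorem. Section 5 treats tree automata, and Section 6 concludes.

## 2 Basic Definitions

An *alternating Büchi automaton* is a tuple $\mathcal A=(\Sigma,Q,\iota,\delta,\alpha)$. Here $\Sigma$ and $Q$ are finite sets of letters and states, $\iota\in Q$ is the initial state, $\alpha\subseteq Q$ is the set of accepting states, and $\delta:Q\times\Sigma\to 2^{2^Q}$. We write $q\xrightarrow{a}P$ for the *transition* given by $P\in\delta(q,a)$.

A *tree* is a subset of $Q^+$ that is closed under nonempty prefixes and has exactly one element of length one, its root. A node $q_0\cdots q_i$ has *depth* $i$ and *label* $q_i$. A *run* from $q$ on $w=a_1a_2\cdots\in\Sigma^\omega$ is a tree with root $q$ in which every node $q_0\cdots q_i$ satisfies $q_i\xrightarrow{a_{i+1}}P$, where $P$ is the set of labels of its children. The run is *accepting* if each infinite branch meets $\alpha$ infinitely often. The language $\mathcal L(\mathcal A)$ consists of the words with an accepting run from $\iota$.

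A run on a finite word $u$ is defined in the same way, except that it stops at depth $|u|$. Its nodes of depth $|u|$ are called its *full paths*.

**Predecessor Operators.** For $a\in\Sigma$, $u\in\Sigma^*$, and $X\subseteq Q$, let
$$\mathit{Pre}_a(X)=\{q\mid q\xrightarrow{a}P\text{ for some }P\subseteq X\},$$
and define
$$
\begin{aligned}
\mathit{Pre}_\epsilon(X)&=X, & \mathit{Pre}_{au}(X)&=\mathit{Pre}_a(\mathit{Pre}_u(X)),\\
\mathit{Acc}_\epsilon(X)&=\emptyset, & \mathit{Acc}_{au}(X)&=\mathit{Pre}_a(\mathit{Acc}_u(X))\cup\bigl(\alpha\cap \mathit{Pre}_{au}(X)\bigr).
\end{aligned}
\tag{1}
$$
All these operators are monotone. By induction on $|u|$, we have $q\in\mathit{Pre}_u(X)$ iff there is a run from $q$ on $u$ whose full paths all end in $X$. Likewise, $q\in\mathit{Acc}_u(X)$ iff there is such a run in which every full path also meets $\alpha$ before its last position. The two terms in the definition of $\mathit{Acc}_{au}$ correspond to meeting $\alpha$ below the root and at the root.

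The following standard fact holds for every ABA and does not involve simulations.

**Lemma 1.** *A word $w$ belongs to $\mathcal L(\mathcal A)$ iff it has a factorisation $w=u_1u_2\cdots$ into nonempty finite words such that*
$$\iota\in \mathit{Acc}_{u_1}\circ\cdots\circ\mathit{Acc}_{u_k}(Q)\quad\text{for all }k\ge1 .$$

*Proof.* *(only if)* Fix an accepting run from $\iota$ on $w$ and put $n_0=0$. Given $n_{k-1}$, consider the nodes whose paths contain no accepting state at any depth $\ge n_{k-1}$. They are closed under nonempty prefixes and contain no infinite branch, so by König's lemma there are finitely many of them. Hence there is $n_k>n_{k-1}$ such that the path to every node of depth $n_k$ meets $\alpha$ at a depth in $[n_{k-1},n_k)$.

Let $u_k=a_{n_{k-1}+1}\cdots a_{n_k}$, and let $S_k$ be the set of labels at depth $n_k$. Then $S_0=\{\iota\}$ and $S_{k-1}\subseteq\mathit{Acc}_{u_k}(S_k)$. The claim follows by monotonicity.

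*(if)* Fix $j\geq 0$. The sets $\mathit{Acc}_{u_{j+1}}\circ\cdots\circ\mathit{Acc}_{u_k}(Q)$ decrease as $k$ grows. Since $Q$ is finite, they are eventually equal to some set $Z_j$. Taking $k$ large gives $\iota\in Z_0$ and $Z_j=\mathit{Acc}_{u_{j+1}}(Z_{j+1})$.

Start with a run on $u_1$ witnessing $\iota\in\mathit{Acc}_{u_1}(Z_1)$. At the end $q$ of each full path, attach a run on $u_2$ witnessing $q\in\mathit{Acc}_{u_2}(Z_2)$, and continue in this way. The result is a run on $w$ whose infinite branches meet $\alpha$ within every block. $\square$

## 3 Simulation Relations

For a preorder $\preceq_x$ on $Q$ and a set $X\subseteq Q$, we write
$${\uparrow_x}X=\{r\mid \exists q\in X.\ q\preceq_x r\},\qquad {\downarrow_x}X=\{q\mid\exists r\in X.\ q\preceq_x r\}.$$

**Forward Simulation.** A preorder $\preceq_F$ is a *forward simulation* if $p\preceq_F r$ implies the following.

- (F1) If $p\in\alpha$, then $r\in\alpha$.
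- (F2) For every transition $p\xrightarrow{a}P$, there is a transition $r\xrightarrow{a}R$ with $R\subseteq{\uparrow_F}P$.

We call a set $Y$ *forward closed* if ${\uparrow_F}Y=Y$. By (F1), $\alpha$ is forward closed. By (F2), if $Y$ is forward closed, then so is $\mathit{Pre}_a(Y)$.

**Backward Simulation.** A preorder $\preceq_B$ is a *backward simulation* parametrised by $\preceq_F$ if $p\preceq_B r$ implies the following.

- (B1) If $p=\iota$, then $r=\iota$.
- (B2) If $p\in\alpha$, then $r\in\alpha$.
- (B3) For every transition $q\xrightarrow{a}P\cup\{p\}$ with $p\notin P$, there is a transition $s\xrightarrow{a}R\cup\{r\}$ with $r\notin R$, $q\preceq_B s$, and $R\subseteq{\uparrow_F}P$.

**Ambiguity.** The automaton is *$\preceq_F$-unambiguous* if the right-hand side of a transition never contains two distinct states $p,r$ with $p\preceq_F r\preceq_F p$. This is a hypothesis of the original theorem, and an example in [Hol17, Section 6.3] shows that it cannot be dropped.

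From here to the end of Section 4, we fix such preorders $\preceq_F$ and $\preceq_B$ and assume that $\mathcal A$ is $\preceq_F$-unambiguous.

### 3.1 Exchanging the Targets of a Transition

Condition (B3) lets us exchange one target of a transition for a backward larger state, but the other targets may then move up in $\preceq_F$. The next lemma shows that we can nevertheless exchange all of them. A forward minimal target, once exchanged, cannot come back.

**Lemma 2 (Exchange).** *Let $Y$ be forward closed, and let $q\xrightarrow{a}P$ be a transition with ${\uparrow_F}P\subseteq{\downarrow_B}Y$. Then $q\in{\downarrow_B}\mathit{Pre}_a(Y)$.*

*Proof.* We use induction on $|({\uparrow_F}P)\setminus Y|$. If $P\subseteq Y$, then $q\in\mathit{Pre}_a(Y)$ and we are done.

Otherwise, since $\preceq_F$ is a partial order on $P$ by unambiguity, we can choose a minimal element $p$ of $P\setminus Y$. No other state of $P$ is forward smaller than $p$. Indeed, such a state would lie in $Y$ by minimality, and then so would $p$. Thus
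$$p\notin{\uparrow_F}(P\setminus\{p\}). \tag{2}$$

By assumption, $p\preceq_B y$ for some $y\in Y$. Condition (B3) gives a transition $q'\xrightarrow{a}P'$ with $q\preceq_B q'$ and $P'\subseteq{\uparrow_F}(P\setminus\{p\})\cup\{y\}$. As $Y$ is forward closed,
$${\uparrow_F}P'\subseteq{\uparrow_F}(P\setminus\{p\})\cup Y .$$
It follows that ${\uparrow_F}P'\subseteq{\downarrow_B}Y$. It also follows that $({\uparrow_F}P')\setminus Y$ is a subset of $({\uparrow_F}P)\setminus Y$, and by (2) this subset omits $p$. The induction hypothesis gives $q'\in{\downarrow_B}\mathit{Pre}_a(Y)$, and we have $q\preceq_B q'$. $\square$

## 4 Mediated Equivalence and Quotienting

### 4.1 Mediated Preorders and Extended Automata

A *mediated preorder* is a preorder $\preceq_M$ on $Q$ with the following two properties.

- (M1) ${\preceq_F}\subseteq{\preceq_M}$.
- (M2) If $q\preceq_M r$, then there is a *mediator*, that is, a state $s$ with $q\preceq_F s$ and $r\preceq_B s$.

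The thesis uses the largest such preorder. We fix an arbitrary one and let ${\equiv}={\preceq_M}\cap{\preceq_M^{-1}}$ be its *mediated equivalence*.

The *quotient* $\mathcal A/{\equiv}$ has the classes $[q]$ as its states, $[\iota]$ as its initial state, and the classes meeting $\alpha$ as its accepting states. Each transition $q\xrightarrow{a}P$ of $\mathcal A$ gives it a transition $[q]\xrightarrow{a}\{[p]\mid p\in P\}$.

The *extended automaton* is $\mathcal A^+=(\Sigma,Q,\iota,\delta^+,\alpha^+)$, where
$$\delta^+(r,a)=\bigcup_{q\preceq_M r}\delta(q,a),\qquad \alpha^+=\{r\mid \exists q\in\alpha.\ q\equiv r\}.$$
We denote its operators by $\mathit{Pre}^+$ and $\mathit{Acc}^+$. Unless stated otherwise, arrows denote transitions of $\mathcal A$.

### 4.2 Extending and Quotienting Preserve the Language

**Domination.** We say that $Y\subseteq Q$ *dominates* $X\subseteq Q$, written $X\lhd Y$, if
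$$Y\text{ is forward closed}\qquad\text{and}\qquad{\uparrow_M}X\subseteq{\downarrow_B}Y .$$

Think of $X$ and $Y$ as the sets of states from which $\mathcal A^+$ and $\mathcal A$, respectively, can complete some task. A state of $X$ need not be in $Y$, but it has a backward larger substitute there. The substitution is dealt with when we process the preceding letter. At the start of the word nothing is left to deal with, since the only substitute for $\iota$ is $\iota$ itself.

**Lemma 3.** *If $X\lhd Y$, then $\mathit{Pre}^+_a(X)\lhd\mathit{Pre}_a(Y)$ for every $a\in\Sigma$.*

*Proof.* We know that $\mathit{Pre}_a(Y)$ is forward closed. Let $r\in{\uparrow_M}\mathit{Pre}^+_a(X)$. By the definition of $\delta^+$ and transitivity of $\preceq_M$, there is a transition $q\xrightarrow{a}P$ with $q\preceq_M r$ and $P\subseteq X$.

Take a mediator $s$, so that $q\preceq_F s$ and $r\preceq_B s$. By (F2), there is a transition $s\xrightarrow{a}R$ with $R\subseteq{\uparrow_F}P$. By (M1),
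$${\uparrow_F}R\subseteq{\uparrow_M}X\subseteq{\downarrow_B}Y.$$
Lemma 2 now gives $s\in{\downarrow_B}\mathit{Pre}_a(Y)$. Since $r\preceq_B s$, the same holds for $r$. $\square$

**Lemma 4.** *If $X\lhd Y$, then $(\alpha^+\cap X)\lhd(\alpha\cap Y)$.*

*Proof.* The set $\alpha\cap Y$ is an intersection of forward closed sets, so it is forward closed. Let $x\in\alpha^+\cap X$ and $x\preceq_M r$. Choose $q\in\alpha$ with $q\equiv x$. Then $q\preceq_M r$, so there is a mediator $s$ with $q\preceq_F s$ and $r\preceq_B s$.

From $x\preceq_M q\preceq_F s$ we get $s\in{\uparrow_M}X$. Hence $s\preceq_B y$ for some $y\in Y$. Now $s\in\alpha$ by (F1), and so $y\in\alpha$ by (B2). Thus $r\preceq_B y\in\alpha\cap Y$. $\square$

**Theorem 1.** *Let $\mathcal A$ be a $\preceq_F$-unambiguous ABA, and let $\mathcal A^+$ be its extension by a mediated preorder. Then $\mathcal L(\mathcal A^+)=\mathcal L(\mathcal A)$.*

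*Proof.* Every accepting run of $\mathcal A$ is an accepting run of $\mathcal A^+$, so $\mathcal L(\mathcal A)\subseteq\mathcal L(\mathcal A^+)$.

For the converse, note from the definition of $\lhd$ that $\emptyset\lhd\emptyset$ and $Q\lhd Q$, and that $X\lhd Y$ and $X'\lhd Y'$ imply $(X\cup X')\lhd(Y\cup Y')$. Together with Lemmas 3 and 4, this covers every operation in (1). By induction on $|u|$, therefore,
$$X\lhd Y\quad\Longrightarrow\quad \mathit{Pre}^+_u(X)\lhd\mathit{Pre}_u(Y)\ \text{ and }\ \mathit{Acc}^+_u(X)\lhd\mathit{Acc}_u(Y).$$

Let $w\in\mathcal L(\mathcal A^+)$, and let $w=u_1u_2\cdots$ be a factorisation given by Lemma 1 for $\mathcal A^+$. Starting from $Q\lhd Q$, we obtain for every $k$
$$\mathit{Acc}^+_{u_1}\circ\cdots\circ\mathit{Acc}^+_{u_k}(Q)\ \lhd\ \mathit{Acc}_{u_1}\circ\cdots\circ\mathit{Acc}_{u_k}(Q).$$
The left-hand set contains $\iota$, so the right-hand set contains some $y$ with $\iota\preceq_B y$. By (B1), $y=\iota$. Lemma 1, applied to $\mathcal A$, gives $w\in\mathcal L(\mathcal A)$. $\square$

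**Corollary 1.** *Under the same assumptions, $\mathcal L(\mathcal A/{\equiv})=\mathcal L(\mathcal A)$.*

*Proof.* By Theorem 1, it suffices to show that $\mathcal L(\mathcal A)\subseteq\mathcal L(\mathcal A/{\equiv})\subseteq\mathcal L(\mathcal A^+)$.

Take an accepting run of $\mathcal A$ from $\iota$. Going down from the root, keep at each node one child from every class that occurs among its children, and then replace states by their classes. This gives a run of the quotient. Each of its branches is the image of a branch of the original run, so it is accepting.

Next, take an accepting run $T$ of the quotient from $[\iota]$. We build a run of $\mathcal A^+$ from $\iota$ such that each of its nodes $q_0\cdots q_i$ has its image $[q_0]\cdots[q_i]$ in $T$. The transition that $T$ uses at this image comes from a transition $q\xrightarrow{a}P$ of $\mathcal A$ with $q\equiv q_i$. Then $P\in\delta^+(q_i,a)$, and we give the node children labelled by $P$. Their images are again in $T$. A state is in $\alpha^+$ exactly when its class is accepting, so the constructed run is accepting. $\square$

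## 5 Mediated Quotienting of Tree Automata

The same invariant proves the tree automata version of the theorem [ABH+08, AHKV09]. Targets are now ordered and can be exchanged from left to right, so no unambiguity assumption is needed.

Let $\mathcal A=(\Sigma,Q,\Delta,\alpha)$ be a bottom-up automaton on finite ranked trees, with rules $(q_1,\dots,q_n)\xrightarrow{a}q$ and final states $\alpha$. To keep our notation, we write $\preceq_F$ for a *downward simulation* and $\preceq_B$ for an *upward simulation* induced by it. These are preorders with the following properties.

- If $q\preceq_F r$ and $(q_1,\dots,q_n)\xrightarrow{a}q$, then there is a rule $(r_1,\dots,r_n)\xrightarrow{a}r$ with $q_j\preceq_F r_j$ for all $j$.
- If $q\preceq_B r$ and $q\in\alpha$, then $r\in\alpha$.
- If $(q_1,\dots,q_n)\xrightarrow{a}q$ and $q_i\preceq_B y$, then there is a rule $(r_1,\dots,r_n)\xrightarrow{a}r$ with $r_i=y$, $q\preceq_B r$, and $q_j\preceq_F r_j$ for all $j\ne i$.

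We define $\preceq_M$, $\equiv$, and $\lhd$ as before. The quotient replaces the states in all rules and in $\alpha$ by their classes.

**Theorem 2.** *For a tree automaton $\mathcal A$ and a mediated equivalence $\equiv$, we have $\mathcal L(\mathcal A/{\equiv})=\mathcal L(\mathcal A)$.*

*Proof.* Runs of $\mathcal A$ project to runs of the quotient, which gives one inclusion. For a tree $t$, let $Y(t)$ be the set of states that $\mathcal A$ can reach at its root. Let $X(t)$ be the union of the classes that the quotient can reach there. We prove $X(t)\lhd Y(t)$ by induction on $t=a(t_1,\dots,t_n)$, where $n\geq0$.

The sets $Y(t_j)$ are forward closed, so downward simulation makes $Y(t)$ forward closed too. Let $r\in{\uparrow_M}X(t)$. There is a rule $(q_1,\dots,q_n)\xrightarrow{a}q$ with $q\preceq_M r$ and $q_j\in X(t_j)$ for all $j$. A mediator $s$ for $q$ and $r$ then has a rule $(s_1,\dots,s_n)\xrightarrow{a}s$ with $s_j\in{\uparrow_M}X(t_j)$ for all $j$, and $r\preceq_B s$.

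For $i=1,\dots,n$, use $X(t_i)\lhd Y(t_i)$ and upward simulation to exchange the $i$th state of the current rule for a state of $Y(t_i)$. The other positions only move up in $\preceq_F$. So each position $j<i$ stays in $Y(t_j)$, and each position $j>i$ stays in ${\uparrow_M}X(t_j)$. The right-hand state only moves up in $\preceq_B$. After $n$ steps it lies in $Y(t)$, and thus $r\in{\downarrow_B}Y(t)$.

If the quotient accepts $t$, then $X(t)$ contains a final state. That state is $\preceq_B$-smaller than a state of $Y(t)$, which is therefore final as well. $\square$

## 6 Conclusion and Future Work

We have proved that extending or quotienting a $\preceq_F$-unambiguous ABA by a mediated preorder preserves its language. The argument separates three matters that the proof by partial runs handles together. Universal branching and unambiguity are dealt with in Lemma 2, on one transition. Mediators are used once for transitions, in Lemma 3, and once for accepting states, in Lemma 4. Passing from finite to infinite runs is confined to Lemma 1, which makes no mention of simulation.

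The thesis asks whether mediated equivalence can be built on delayed or fair simulation. Our proof does not answer this, because Lemma 4 needs accepting states to be matched immediately. It would be interesting to find a form of domination that also records pending visits to accepting states.
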